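\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\GC}{\mathbb{C}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\cov}[1]{\mathbf{Cov}(#1)}
\newcommand{\inv}[1]{\mathbf{Inv}(#1)}
\newcommand{\Sn}[1]{\mathrm{S}_{#1}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\Rey}{\mathcal{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Sparse generators for invariants of forms]{Sparse generators for the invariants and covariants of forms}
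\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be an irreducible representation of large dimension $N$ of a fixed complex simple group $G$. We prove that there is $\gamma=\gamma(G)>0$ such that minimal bases of invariants and of covariants of $V$ have at most $\exp(N^{1-\gamma})$ elements. We also prove that the joint invariants of any number of copies of $V$ are generated by polarizations of invariants of $N^{1-\gamma}$ copies, where the theorem of Peano and Weyl requires $N$ copies. This applies to forms in any fixed number of variables. For binary forms of order $n$, one can replace $N^{1-\gamma}$ by $n^{2/3+o(1)}$. Both results follow from a structure theorem: generators can be obtained by averaging monomials which take almost all their factors from a small set of variables.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

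Gordan proved in 1868 that the covariants of a binary form have a finite basis \cite{Gor}. Olive \cite{Oli} gave a modern account of Gordan's algorithm and used it to compute several new bases of joint invariants and covariants. With the later work of Lercier--Olive \cite{LO}, the size $n(\Sn{n})$ of a minimal covariant basis of the binary form of order $n$ is known for $n\le 10$. It equals $23$, $26$, $147$, $69$, $476$, $510$ for $n=5,\dotsc,10$. As remarked in \cite{Oli}, these numbers have only been reached by constructing a basis. It is natural to ask how large a basis is in general, for binary forms and for forms in more variables.

Degree bounds give a first answer. Jordan \cite{Jor} obtained a polynomial bound for binary forms, and Derksen \cite{Der} for any fixed reductive group. For an irreducible representation of dimension $N$ of a fixed simple group, counting monomials then gives at most $\exp(O(N\log N))$ generators. The known lower bounds are much smaller. Kac \cite{Kac} and Dixmier--Erd\H{o}s--Nicolas \cite{DEN} found bounds of the shape $\exp(c\sqrt n)$ for binary forms. Kadish \cite{Kad}, following Howe \cite{How}, proved that the growth is superpolynomial for every semisimple group. For the \emph{torus} invariants of the binary form of order $n$, Kadish also proved the upper bound $\exp(O(\sqrt n\log n))$. The reason is that torus invariants are spanned by monomials, and by a theorem of Olson \cite{Ols} an indecomposable one involves only $O(\sqrt n)$ different variables.

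For joint invariants there is a second classical question: how many forms must be considered? By a theorem of Peano for binary forms (see \cite{GY}), and of Weyl \cite{Wey} in general, the invariants of $N=\dim V$ copies of $V$ yield those of any number of copies by polarization. Schwarz \cite{Sch} showed that about $N/2$ copies are enough when $V$ is symplectic. A recent survey is \cite{DFK}.

We show that a weak form of the sparsity of torus invariants holds for every simple group. This saves a power of $N$ in both questions.

\begin{thm}\label{thm:general}
Let $G$ be a complex simple group and $\varepsilon>0$. Let $V_\lambda$ be an irreducible representation of highest weight $\lambda$ and of sufficiently large dimension $N$, and put
\[
t:=N^{\varepsilon}\left(N^{3/4}+N/|\lambda|\right).
\]
\begin{enumerate}
\item Minimal bases of $\inv{V_\lambda}$ and $\cov{V_\lambda}$ have at most $e^{t}$ elements.
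\item For every $s$, the algebra $\inv{V_\lambda^{\oplus s}}$ is generated by polarizations of invariants of at most $t$ copies of $V_\lambda$.
\end{enumerate}
\end{thm}

If $G$ has $r$ positive roots then $N=O(|\lambda|^r)$. So we can take $t=N^{1-\gamma}$ for any $\gamma<\min(1/4,1/r)$. For binary forms we get a better exponent, and we treat arbitrary systems.

\begin{thm}\label{thm:binary}
Let $\varepsilon>0$, let $n$ be sufficiently large in terms of $\varepsilon$, and let $V=\Sn{n_1}\oplus\dotsb\oplus\Sn{n_s}$ with $1\le n_i\le n$.
\begin{enumerate}
\item We have $n(V)\le\exp(s\,n^{2/3+\varepsilon})$.
\item The algebra $\cov{V}$ is generated by polarizations of covariants which involve at most $n^{2/3+\varepsilon}$ forms of each order.
\end{enumerate}
The same statements hold for $\inv{V}$.
\end{thm}

In neither part can $2/3$ be replaced by a number smaller than $1/2$ (see \S\ref{subsec:lower}). We expect $1/2$ to be the true exponent, but we do not prove it.

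The proof starts from an invariant $F$ which is orthogonal to all reducible ones, and from a unit vector $v$ at which $|F|$ is maximal. The moments $\int\ps{gv}{v}^k\,dg$ over the compact group then nearly vanish. This forces $v$ to be almost fixed by many group elements, so that $v$ lies close to a small subspace. Several ingredients come from elsewhere. The vanishing of the moment map at $v$ is in the spirit of Kempf--Ness \cite{KN}. Such moments were used to detect the nullcone by Duistermaat--van der Kallen \cite{DvK} for tori, and by Franks--Walter \cite{FW} in general. The positivity of $\re\frac1{1+w}$, on which Lemma~\ref{lem:step} rests, is familiar from the recurrence criterion of Chung--Fuchs \cite{CF} and from the theory of power sums.

The text is arranged in the following way. Section~\ref{sec:frame} fixes notation and states the structure theorem. Section~\ref{sec:ext} introduces the extremal vector $v$. In Section~\ref{sec:growth} we prove that its approximate stabilizer is large, and in Section~\ref{sec:spread} we extract from it a well distributed family. The structure theorem is proved in Section~\ref{sec:sparse} and applied in Section~\ref{sec:appl}. The appendix contains a character estimate.

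\section{Mathematical framework}\label{sec:frame}

\subsection{Invariants and covariants}

Let $G$ be a simple complex algebraic group, which we may assume simply connected. Let $Z$ be its centre, $K$ a maximal compact subgroup, $\kk$ the Lie algebra of $K$, and $D:=\dim\kk$. We fix an invariant Euclidean norm on $\kk$. It gives a norm on weights and a bi-invariant distance on $K$, and we write $|g|:=\dist(g,1)$. We fix $c_0\in(0,1/3]$ such that
\begin{equation}\label{eq:inj}
|e^X|=|X|\quad\text{whenever } X\in\kk,\ |X|\le 3c_0 .
\end{equation}
A subset of $K$ is \emph{$\rho$--separated} if its points are at mutual distance $>\rho$. The Haar measure $dg$ has total mass $1$.

Let $V_\lambda$ be the irreducible representation of highest weight $\lambda$, with dimension $N_\lambda$ and character $\chi_\lambda$. We consider representations
\begin{equation}\label{eq:V}
V=\bigoplus_{0<|\lambda|\le\ell}V_\lambda\otimes M_\lambda ,
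\end{equation}
where $\ell\ge2$ and $G$ acts trivially on the multiplicity spaces $M_\lambda$. We choose a $K$--invariant Hermitian product on $V$, linear in the first variable and compatible with \eqref{eq:V}. Every $X\in\kk$ is then skew-Hermitian, with operator norm at most $\ell|X|$.

\begin{defn}
We write $\inv{V}:=\GC[V]^G$ and $\cov{V}:=\GC[V]^U$, where $U$ is a maximal unipotent subgroup of $G$. The sizes of their minimal bases (minimal homogeneous generating sets) are denoted by $\mu(V)$ and $n(V)$.
\end{defn}

For $G=\mathrm{SL}_2(\GC)$, the irreducible representations are the spaces $\Sn{n}$ of binary forms of order $n$, and $\cov{V}\simeq\inv{V\oplus\GC^2}$. In general $\cov{V}\simeq(\GC[V]\otimes\GC[G]^U)^G$ is a quotient of $\inv{V\oplus V'}$, where $V'$ is the sum of the fundamental representations. Hence
\begin{equation}\label{eq:covinv}
n(V)\le\mu(V\oplus V').
\end{equation}

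The group $H:=\prod_\lambda\mathrm{GL}(M_\lambda)$ commutes with $G$. The \emph{polarizations} of a family of polynomials are the elements of the $H$--module that it generates.

We use two published results. By Weyl's theorem \cite{Wey}, $\inv{V}$ is generated by polarizations of invariants which involve at most $N_\lambda$ copies of each $V_\lambda$. Derksen's theorem \cite{Der} is the following. Suppose that $G\subset\GC^e$ is defined by equations of degree $\le h$, that the representation $V$ has finite kernel, and that its matrix entries are polynomials of degree $\le A$. Then $\inv{V}$ is generated in degree at most $\max\left(2,\frac38(\dim V)(h^{e-D}A^D)^2\right)$.

For \eqref{eq:V} we can take $A=O(\ell)$, and Weyl's theorem reduces us to the case $\dim V=\ell^{O(1)}$. So there is an integer $B=B(G)$ such that
\begin{equation}\label{eq:degree}
\inv{V}\text{ is generated in degree at most }\ell^B .
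\end{equation}

\subsection{Sparse generators}

Let $\Rey:\GC[V]\to\inv{V}$ be the Reynolds operator. Given a subspace $W\subset V$, we view $\GC[W]$ and $\GC[W^\perp]$ as subalgebras of $\GC[V]$ through the decomposition $V=W\oplus W^\perp$.

\begin{defn}\label{def:adm}
A pair $(Q,T)$ of positive integers is \emph{admissible} if
\[
\text{(i)}\quad Q\le\ell\ \text{ and }\ T=Q^3,\qquad\text{or}\qquad
\text{(ii)}\quad Q\le c_0\ell^{1/3}\ \text{ and }\ T=Q^2 .
\]
\end{defn}

\begin{thm}\label{thm:sparse}
Let $\varepsilon>0$ and let $\ell$ be sufficiently large in terms of $G$ and $\varepsilon$. Let $V$ be as in \eqref{eq:V} and let $(Q,T)$ be admissible. There is a family $\mathcal W$ of at most $\exp(T\ell^\varepsilon)$ subspaces
\[
W=\bigoplus_\lambda W_\lambda\otimes M_\lambda,\qquad W_\lambda\subset V_\lambda,\qquad
\dim W_\lambda\le\frac{N_\lambda}{|\lambda|}\cdot\frac{\ell^{1+\varepsilon}}{Q},
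\]
such that $\inv{V}$ is generated by the invariants
\[
\Rey(pq),\qquad W\in\mathcal W,\quad p\in\GC[W],\quad q\in\GC[W^\perp],
\]
with $\deg p\le\ell^B$ and $\deg q\le T\ell^\varepsilon$.
\end{thm}

\subsection{Primitive invariants}

For $F\in\GC[V]$ homogeneous of degree $d$, let $\tilde F$ be the symmetric multilinear form such that $F(x)=\tilde F(x,\dotsc,x)$. An exponent on an argument of $\tilde F$ means that it is repeated. We use the apolar Hermitian product on $\GC[V]$, for which the monomials $x^\alpha$ in orthonormal coordinates are orthogonal, with squared norm $\alpha!$. The operator $\Rey$ is the orthogonal projection onto $\inv{V}$, and
\begin{equation}\label{eq:apolar}
\Big\langle F,\prod_{i=1}^d\ps{\,\cdot\,}{x_i}\Big\rangle=d!\,\tilde F(x_1,\dotsc,x_d).
\end{equation}

\begin{defn}
A homogeneous invariant of positive degree is \emph{primitive} if it is orthogonal to every product of two homogeneous invariants of positive degree.
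\end{defn}

A family of homogeneous invariants generates $\inv{V}$ if and only if no nonzero primitive invariant is orthogonal to all its members. By \eqref{eq:degree}, a nonzero primitive invariant has degree at most $\ell^B$.

\begin{lem}\label{lem:mean}
Let $F$ be primitive of degree $d$. For $x,y\in V$ and $0<k<d$,
\[
\int_K\tilde F\big(x^{d-k},(gy)^k\big)\,dg=0 .
\]
\end{lem}

\begin{proof}
Put $p:=\int_K\ps{\,\cdot\,}{gy}^k\,dg$, which is an invariant, and $q:=\ps{\,\cdot\,}{x}^{d-k}$. Then $\ps{F}{pq}=\ps{F}{\Rey(pq)}=\ps{F}{p\,\Rey(q)}=0$, and we apply \eqref{eq:apolar}.
\end{proof}

\section{Extremal vectors}\label{sec:ext}

Until the end of Section~\ref{sec:sparse} we fix $\varepsilon\in(0,1)$ and put
\[
E:=\ell^{\varepsilon},\qquad P:=\ell^{\varepsilon^2}.
\]
The positive constants $c,C$, and those implied by $O(\cdot)$, depend only on $G$ and $\varepsilon$. The number $\ell$ is large in terms of these. We also fix an integer $a\ge2D$, depending only on $G$ and $\varepsilon$, such that
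\begin{equation}\label{eq:a}
P^{-a/4}\le E^{-1}\ell^{-(B+2)D/2},
\end{equation}
and we put $b:=a-D/2$.

Let $F\ne0$ be a primitive invariant of degree $d\le\ell^B$. Choose a unit vector $v\in V$ at which $|F|$ is maximal on the unit sphere, and scale $F$ so that $F(v)=1$. Thus
\begin{equation}\label{eq:max}
|F(x)|\le\|x\|^d\qquad(x\in V).
\end{equation}

\begin{lem}\label{lem:ext}
For $w\perp v$ and $1\le i\le d$ we have
\begin{equation}\label{eq:cauchy}
\tilde F(v^{d-1},w)=0,\qquad |\tilde F(v^{d-i},w^i)|\le(ei/d)^{i/2}\|w\|^i .
\end{equation}
Moreover
\begin{equation}\label{eq:balanced}
\ps{Xgv}{gv}=0\qquad(X\in\kk,\ g\in K).
\end{equation}
\end{lem}

\begin{proof}
We may take $\|w\|=1$. By \eqref{eq:max}, the polynomial
\[
F(v+tw)=\sum_i\binom di\tilde F(v^{d-i},w^i)\,t^i
\]
has modulus at most $(1+|t|^2)^{d/2}$. Its constant term is $1$, so its linear term vanishes. Cauchy's inequality on the circle $|t|^2=i/d$ bounds its $i$-th coefficient by $(ed/i)^{i/2}$. Since $\binom di\ge(d/i)^i$, we obtain \eqref{eq:cauchy}.

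In particular $\tilde F(v^{d-1},x)=\ps{x}{v}$ for all $x\in V$. The invariance of $F$ gives $\ps{Xv}{v}=0$ for all $X\in\kk$. Replacing $X$ by $g^{-1}Xg$ yields \eqref{eq:balanced}.
\end{proof}

For $g\in K$ we define
\[
\omega(g):=1-\ps{gv}{v},\qquad\delta(g):=\|gv-v\| .
\]
We have $\delta^2=2\re\omega$, $\delta(g^{-1})=\delta(g)$ and $\delta(gh)\le\delta(g)+\delta(h)$.

\begin{prop}\label{prop:cancel}
For every real number $\tau$ with $E\le\tau\le d/E$,
\[
\left|\int_K(1+\tau\omega)^{-a}\,dg\right|\le\frac CE\int_K|1+\tau\omega|^{-a}\,dg+CE^{-a/4}.
\]
\end{prop}

\begin{proof}
Note that $d\ge E^2>a$. Write $gv=zv+w$ with $z=1-\omega(g)$ and $w\perp v$, and put $f_i(g):=\tilde F(v^{d-i},w^i)$. For $k\le d$,
\[
\tilde F\big(v^{d-k},(gv)^k\big)=\sum_{i=0}^k\binom ki z^{k-i}f_i .
\]
Since $|z|^2+\|w\|^2=1$, we have $\binom ki|z|^{2(k-i)}\|w\|^{2i}\le1$. Together with \eqref{eq:cauchy} and $\binom ki\le(ek/i)^i$, this gives
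\begin{equation}\label{eq:term}
\left|\binom kiz^{k-i}f_i\right|\le(e^2k/d)^{i/2}\qquad\text{for } 1\le i\le\min(k,d).
\end{equation}
For every $k\ge0$, define the truncated sum and the weight
\[
\Psi_k:=\sum_{i\le\min(a,k)}\binom kiz^{k-i}f_i,\qquad
\pi_k:=\binom{k+a-1}{k}\frac{\tau^k}{(1+\tau)^{k+a}} .
\]
Differentiating $\sum_k\pi_kz^k=(1+\tau-\tau z)^{-a}$ gives
\begin{equation}\label{eq:negbin}
\sum_k\pi_k\binom kiz^{k-i}=\binom{i+a-1}{i}\tau^i(1+\tau\omega)^{-a-i}.
\end{equation}
Taking $z=1$, we see that $(\pi_k)$ is a probability distribution under which each moment of $k/\tau$ is bounded independently of $\tau\ge1$.

We claim that
\begin{equation}\label{eq:claim}
\sum_k\pi_k\left|\int_K\Psi_k\,dg\right|=O(E^{-a/4}).
\end{equation}
The term $k=0$ equals $\pi_0\le E^{-a}$. For $0<k\le d/\sqrt E$, Lemma~\ref{lem:mean} and \eqref{eq:term} give
\[
\left|\int_K\Psi_k\,dg\right|\le\sum_{i>a}(e^2/\sqrt E)^{i/2}=O(E^{-a/4}).
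\]
For $k>d/\sqrt E$ we have $k/\tau>\sqrt E$, and \eqref{eq:term} gives
\[
|\Psi_k|\le C(k/\tau)^{a/2}\le CE^{-a/4}(k/\tau)^a .
\]
The bound on moments now proves \eqref{eq:claim}.

Next, $\|w\|^2=1-|z|^2\le2\re\omega$, so that
\[
\frac{\tau^2\|w\|^2}{d\,|1+\tau\omega|^2}\le\frac{2\tau}{d}\le\frac2E .
\]
Since $f_0=1$ and $f_1=0$, it follows from \eqref{eq:negbin} and \eqref{eq:cauchy} that
\[
\sum_k\pi_k\Psi_k=(1+\tau\omega)^{-a}\big(1+O(1/E)\big)
\]
uniformly on $K$. We integrate and use \eqref{eq:claim}.
\end{proof}

\section{Growth of the approximate stabilizer}\label{sec:growth}

Put $\eta:=E^{-3}$ and fix a radius $\rho\in[c_0/\ell,c_0]$. As $\ell$ is large, $\eta/\ell\le\rho/10$.

\begin{defn}
For $u>0$, the \emph{approximate stabilizer} of $v$ at level $u$ is
\[
S(u):=\{g\in K:\ \delta(g)^2\le u/d\}.
\]
The level $u$ is \emph{regular} if $S(8u)$ contains no element $g$ with $\eta/\ell<|g|\le\rho$.
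\end{defn}

For $\kappa>0$, let $\Omega(\kappa):=\{g\in K:\ \kappa|\omega(g)|\le1\}$, and let $\nu(\kappa)$ be the largest size of a $\rho$--separated subset of $\Omega(\kappa)$. Since $\omega(1)=0$, we have $\nu(\kappa)\ge1$.

\begin{lem}\label{lem:step}
Let $u\le d/E$ be regular. Suppose that $\kappa\le d/E$ and that $\kappa':=\kappa/(EP)\ge d/u$. Then $\nu(\kappa')\ge cE\,\nu(\kappa)$.
\end{lem}

\begin{proof}
Put $\delta_0:=\sqrt{2/\kappa'}$. We have $\Omega(\kappa)\subset\Omega(\kappa')\subset\{\delta\le\delta_0\}$ and $\{\delta\le2\delta_0\}\subset S(8u)$.

\emph{Step 1: clusters.} By regularity, two points of $\{\delta\le\delta_0\}$ are at distance either $\le\eta/\ell$ or $>\rho$. This set is therefore a finite union of compact \emph{clusters}, of diameter $\le\eta/\ell$ and at mutual distance $>\rho$. Exactly $J:=\nu(\kappa')$ of them meet $\Omega(\kappa')$, and exactly $\nu(\kappa)$ meet $\Omega(\kappa)$. In each of the $J$ clusters, choose a point $g_j$ at which $\delta$ is minimal. It is a local minimum of $\re\omega$ on $K$. Put $\omega_j:=\omega(g_j)$.

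Let $\mathcal E:=\{X\in\kk:\ \|Xv\|\le3\delta_0\}$. If $\|Xv\|\le2\delta_0$, then $\delta(e^{tX})\le2\delta_0$ for all $t\in[0,1]$, so regularity and \eqref{eq:inj} force $|X|\le\eta/\ell$. Hence $|X|\le2\eta/\ell$ on $\mathcal E$. In particular the quadratic form $\|Xv\|^2$ is positive definite on $\kk$, and the sets $g_j\exp\mathcal E$ are disjoint. When $|X|\le2\eta/\ell$, the operator norm of $X$ is at most $2\eta$, and so
\[
e^Xv-v=Xv+O(\eta\|Xv\|).
\]
It follows that $g_j\exp\mathcal E$ contains the cluster of $g_j$.

\emph{Step 2: local expansion.} Write $g_j^{-1}v=v+y$, where $\|y\|\le\delta_0$. For $X\in\mathcal E$, using $\ps{Xv}{v}=0$, we get
\[
\omega(g_je^X)=1-\ps{e^Xv}{v+y}=\omega_j+\tfrac12\|Xv\|^2-\ps{Xv}{y}+O(\eta\delta_0^2).
\]
We have $\re\ps{Xv}{y}=0$, because $g_j$ is a critical point of $\re\omega$. By \eqref{eq:balanced},
\[
0=\ps{X(v+y)}{v+y}=2\sqrt{-1}\,\im\ps{Xv}{y}+\ps{Xy}{y},
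\]
so that $\im\ps{Xv}{y}=O(\eta\delta_0^2)$. Finally $\kappa\eta\delta_0^2=2\eta EP\le2/E$. For $0<\tau\le\kappa$ and $X\in\mathcal E$ we thus have
\begin{equation}\label{eq:local}
1+\tau\omega(g_je^X)=1+\tau\omega_j+\tfrac\tau2\|Xv\|^2+O(1/E).
\end{equation}

\emph{Step 3: integration over the clusters.} Let $\kappa/E\le\tau\le\kappa$. Normalize the Lebesgue measure $dX$ on $\kk$ so that $dg=(1+O(|X|))\,dX$ for $g=g_je^X$. Put
\[
I:=\int_\kk\left(1+\tfrac\tau2\|Xv\|^2\right)^{-a}dX\ \ge\ c(\tau\ell^2)^{-D/2}\ \ge\ c\,\ell^{-(B+2)D/2}.
\]
For $\re\zeta\ge1$ we have
\[
\int_\kk\left(\zeta+\tfrac\tau2\|Xv\|^2\right)^{-a}dX=\zeta^{-b}I,
\]
by scaling when $\zeta$ is real and by analytic continuation in general. The integrand has modulus at most $(1+\frac\tau2\|Xv\|^2)^{-a}$. Outside $\mathcal E$ we have $\frac\tau2\|Xv\|^2\ge9P$, so the complement of $\mathcal E$ contributes $O(P^{-b}I)$, which is $O(I/E)$ by \eqref{eq:a}. From \eqref{eq:local} we deduce
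\begin{align*}
\int_{g_j\exp\mathcal E}(1+\tau\omega)^{-a}\,dg&=I\left((1+\tau\omega_j)^{-b}+O(1/E)\right),\\
\int_{g_j\exp\mathcal E}|1+\tau\omega|^{-a}\,dg&=O(I).
\end{align*}
A point outside all the sets $g_j\exp\mathcal E$ is not in $\Omega(\kappa')$, so there $|1+\tau\omega|\ge\tau|\omega|>P$. By \eqref{eq:a}, both $P^{-a}$ and $E^{-a/4}$ are $O(I/E)$. Since $E\le d/u\le\kappa'\le\tau\le d/E$, Proposition~\ref{prop:cancel} applies. After division by $I$, it gives
\begin{equation}\label{eq:powersum}
\Big|\sum_{j=1}^J(1+\tau\omega_j)^{-b}\Big|\le\frac{CJ}{E}\qquad(\kappa/E\le\tau\le\kappa).
\end{equation}

\emph{Step 4: positivity.} For $\re w\ge0$,
\[
\frac1{1+w}=(b-1)\int_0^1(1-t)^{b-2}(1+tw)^{-b}\,dt,
\]
as one sees by differentiating $\left(\frac{1-t}{1+tw}\right)^{b-1}$ with respect to $t$. Take $w=\kappa\omega_j$ and sum over $j$. For $t\ge1/E$ we use \eqref{eq:powersum}, and for $t<1/E$ we bound the sum by $J$. This gives
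\[
\sum_{j=1}^J\re\frac1{1+\kappa\omega_j}\le\frac{CJ}{E}.
\]
Every term on the left is positive. If the cluster of $g_j$ meets $\Omega(\kappa)$ at the point $g_je^X$, then \eqref{eq:local} and $\re\omega_j\ge0$ give
\[
\kappa|\omega_j|\le\big|\kappa\omega_j+\tfrac\kappa2\|Xv\|^2\big|\le2,
\]
and the corresponding term is at least $1/9$. Hence $\nu(\kappa)\le CJ/E$.
\end{proof}

\begin{thm}\label{thm:growth}
Let $u$ be regular, with $1\le u\le\min(\ell,d/E)$. Then $S(2u)$ contains a $\rho$--separated set $\Sigma$ with $cu/E^3\le|\Sigma|\le u$.
\end{thm}

\begin{proof}
If $u<E$, take $\Sigma=\{1\}$. Otherwise let $m\ge0$ be the largest integer with $E(EP)^m\le u$, and put $\kappa_i:=d/(E(EP)^i)$. Since $E^{m+1}\le\ell$, we have $m+1\le1/\varepsilon$, and hence $P^{m+1}\le E$. Therefore $u<E(EP)^{m+1}\le E^{m+3}$.

Lemma~\ref{lem:step} applies to $\kappa_0,\dotsc,\kappa_{m-1}$, and the number of these steps is at most $1/\varepsilon$. So $\nu(\kappa_m)\ge cE^m\ge cu/E^3$. Moreover $\Omega(\kappa_m)\subset S(2u)$. We get the upper bound on $|\Sigma|$ by discarding points.
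\end{proof}

\section{Spread families}\label{sec:spread}

\begin{defn}
A finite nonempty list $Y$ of elements of $K$ is \emph{$L$--spread} if every closed ball of radius $r\ge1/\ell$ contains at most a proportion $\ell r/L$ of the entries of $Y$.
\end{defn}

We build spread lists with two kinds of progressions. Both statements below follow from \eqref{eq:inj} and the bi-invariance of the distance.

\begin{enumerate}
\item[(P1)] Let $|g|>\eta/\ell$ and $R|g|\le c_0$. For $0\le i,j<R$ we have $\dist(xg^i,xg^j)=|i-j|\,|g|$. So a ball of radius $r\ge1/\ell$ contains at most $1+2r/|g|\le3E^3\ell r$ of the points $xg^i$.
\item[(P2)] Let $\Sigma_1\subset K$ be a finite set of diameter $r_1>0$, and let $h=x^{-1}x'$, where $x,x'\in\Sigma_1$ realize the diameter. Suppose that $(R-1)r_1\le c_0$. For $0\le i<j<R$, the translates $\Sigma_1h^{3i}$ and $\Sigma_1h^{3j}$ are at distance at least $3(j-i)r_1-r_1\ge2(j-i)r_1$.
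\end{enumerate}

\begin{prop}\label{prop:spread}
Let $(Q,T)$ be admissible and suppose that $d\ge ET$. Then $S(CT)$ contains a $(cQ/E^5)$--spread list with at most $T$ entries.
\end{prop}

\begin{proof}
Every level $u\le Q$ satisfies $u\le\min(\ell,d/E)$. We treat the two cases of Definition~\ref{def:adm} in turn.

\emph{Case (i): $Q\le\ell$ and $T=Q^3$.} Take $\rho:=c_0/Q$. If the level $Q$ is not regular, there is $g\in S(8Q)$ with $\eta/\ell<|g|\le\rho$. The list $1,g,\dotsc,g^{Q-1}$ lies in $S(8Q^3)$, and it is $Q/(3E^3)$--spread by (P1).

If the level $Q$ is regular, let $\Sigma\subset S(2Q)$ be given by Theorem~\ref{thm:growth}. If $|\Sigma|=1$ then $Q\le CE^3$, and we are done because every list is $1$--spread. Otherwise, among the subsets of $\Sigma$ with at least two points, choose $\Sigma_1$ so as to maximize $\theta:=|\Sigma_1|/r_1$, where $r_1:=\diam\Sigma_1$. Then
\[
\theta\ge|\Sigma|/\diam K\ge cQ/E^3,\qquad r_1>c_0/Q .
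\]
Put $R:=\max(1,\lfloor c_0/r_1\rfloor)\le Q$, and let $Y$ be the union of the $R$ translates in (P2). We have $c\theta\le|Y|\le Q^2$. On $Y$ we have $\delta\le(1+6Q)\sqrt{2Q/d}$, so $Y\subset S(CT)$.

A ball of radius $r$ meets at most $1+r/r_1$ translates. By the maximality of $\theta$, it contains at most $1+\theta\min(2r,r_1)$ points of each. Since $1/r_1\le\theta$, it contains at most $1+4\theta r$ points of $Y$. For $r\ge1/\ell$ this is a proportion at most $C(1/\theta+r)\le CE^3\ell r/Q$, where we have used $Q\le\ell$.

\emph{Case (ii): $Q\le c_0\ell^{1/3}$ and $T=Q^2$.} Take $\rho:=2Q/\ell$. To check that a list is $L$--spread with $L\le Q$, it is enough to consider balls of radius $r\le Q/\ell$, and these have diameter at most $\rho$. In particular a $\rho$--separated set $Y$ is $\min(|Y|,Q)$--spread. So if the level $Q$ is regular, Theorem~\ref{thm:growth} gives the result.

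Otherwise, let $u\le Q$ be the least positive integer which is not regular, and choose $g\in S(8u)$ with $\eta/\ell<|g|\le\rho$. There is a $\rho$--separated set $\Sigma\subset S(2u)$ with $cu/E^3\le|\Sigma|\le u$: apply Theorem~\ref{thm:growth} to $u-1$, or take $\{1\}$ if $u=1$. Put $R:=\lfloor Q/\sqrt u\rfloor\ge1$. Then
\begin{equation}\label{eq:R}
R\sqrt{|\Sigma|}\ge cQ/E^{2},\qquad 4R^2\rho\le8Q^3/\ell\le c_0 .
\end{equation}
Let $\Sigma'$ be a maximal $2R\rho$--separated subset of $\Sigma$.

Suppose that $|\Sigma'|\ge\sqrt{|\Sigma|}$. Let $Y$ consist of the points $xg^i$ with $x\in\Sigma'$ and $0\le i<R$. Points with different $x$ are at distance $>R\rho\ge\rho$. By (P1), a ball of radius $r\in[1/\ell,Q/\ell]$ contains at most $3E^3\ell r$ points of $Y$. By \eqref{eq:R}, $Y$ is $(cQ/E^5)$--spread.

Suppose that $|\Sigma'|<\sqrt{|\Sigma|}$. The balls of radius $2R\rho$ centred on $\Sigma'$ cover $\Sigma$. So there is $\Sigma_1\subset\Sigma$ with more than $\sqrt{|\Sigma|}$ points and with diameter $r_1\in(\rho,4R\rho]$. By \eqref{eq:R} we may apply (P2). The union $Y$ of the $R$ translates is $\rho$--separated and has at least $cQ/E^2$ points, so it is $(cQ/E^2)$--spread.

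In both situations $|Y|\le uR\le Q^2$, and $\delta\le CR\sqrt{u/d}\le CQ/\sqrt d$ on $Y$.
\end{proof}

\section{Construction of sparse generators}\label{sec:sparse}

Given a list $Y$ of elements of $K$, consider the operator $A_Y:=\frac1{|Y|}\sum_{g\in Y}g$ on $V$. Let $W(Y)$ be the sum of the eigenspaces of $A_Y^*A_Y$ with eigenvalue $\ge1/4$. Since $A_Y$ acts only on the factors $V_\lambda$ in \eqref{eq:V}, we have $W(Y)=\bigoplus_\lambda W_\lambda(Y)\otimes M_\lambda$.

\begin{lem}\label{lem:dim}
If $Y$ is $L$--spread, then
\[
\dim W_\lambda(Y)\le C\,\frac{N_\lambda}{|\lambda|}\cdot\frac{\ell\log\ell}{L}.
\]
\end{lem}

\begin{proof}
Taking the trace of $A_Y^*A_Y$ on $V_\lambda$ gives
\[
\dim W_\lambda(Y)\le\frac{4}{|Y|^{2}}\sum_{g,h\in Y}|\chi_\lambda(g^{-1}h)| .
\]
By Lemma~\ref{lem:char} and the trivial bound $|\chi_\lambda|\le N_\lambda$,
\[
|\chi_\lambda(g^{-1}h)|\le C\,\frac{N_\lambda}{|\lambda|}\min\left(\ell,\frac1{\dist(h,gZ)}\right).
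\]
Fix $g$. For $r\ge1/\ell$, at most a proportion $|Z|\ell r/L$ of the entries $h$ satisfy $\dist(h,gZ)\le r$. We sum over the $O(\log\ell)$ relevant radii $r=2^i/\ell$.
\end{proof}

\begin{lem}\label{lem:detect}
Let $Y\subset S(u)$ with $u\ge1$, and let $W:=W(Y)$. There are homogeneous polynomials $p\in\GC[W]$ and $q\in\GC[W^\perp]$ such that $\deg q\le8u$ and $\ps{F}{\Rey(pq)}\ne0$.
\end{lem}

\begin{proof}
Write $v=v'+v''$ with $v'\in W$ and $v''\in W^\perp$. As $\|A_Y\|\le1$, we have $\|A_Yv\|^2\le1-\frac34\|v''\|^2$. On the other hand
\[
\|A_Yv\|^2\ge2\re\ps{A_Yv}{v}-1\ge1-u/d .
\]
Hence $\|v''\|^2\le2u/d$.

Write $F=\sum_iF_i$, where $F_i$ has degree $i$ in the coordinates of $W^\perp$. For $|t|=2$, inequality \eqref{eq:max} gives
\[
\Big|\sum_iF_i(v)t^i\Big|=|F(v'+tv'')|\le(1+8u/d)^{d/2}\le e^{4u}.
\]
Thus $|F_i(v)|\le2^{-i}e^{4u}$, and $\sum_{i>8u}|F_i(v)|\le2(e^4/2^8)^u<1$. Since $F(v)=1$, we have $F_i\ne0$ for some $i\le8u$. The $F_i$ are mutually orthogonal, so $\ps{F}{F_i}\ne0$. Now $F_i$ is a sum of products $pq$ with $\deg q=i$, and $\ps{F}{pq}=\ps{F}{\Rey(pq)}$.
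\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
We prove the statement with $6\varepsilon$ in place of $\varepsilon$. Choose a set $\mathcal N\subset K$ with at most $\ell^C$ points such that every element of $K$ is within distance $\ell^{-B-1}$ of $\mathcal N$. Let $\mathcal W$ consist of the zero subspace and of the subspaces $W(Y)$, where $Y$ runs over the lists of at most $T$ points of $\mathcal N$ such that
\[
\dim W_\lambda(Y)\le\frac{N_\lambda}{|\lambda|}\cdot\frac{\ell E^6}{Q}\quad\text{for all }\lambda .
\]
Then $|\mathcal W|\le1+T\ell^{CT}\le\exp(TE)$.

Let $F\ne0$ be primitive of degree $d\le\ell^B$. We must show that $F$ is not orthogonal to all the invariants of the statement. If $d<ET$, we take $W=0$, $p=1$ and $q=F$.

If $d\ge ET$, take the list of Proposition~\ref{prop:spread}, and replace each entry by a nearest point of $\mathcal N$. This changes $\delta$ by at most $\ell^{-B}\le1/d$, and moves each entry by at most $1/\ell$. The new list $Y$ is therefore still $(cQ/E^5)$--spread and contained in $S(CT)$, with other constants. By Lemma~\ref{lem:dim}, $W(Y)\in\mathcal W$. By Lemma~\ref{lem:detect}, $F$ is not orthogonal to some $\Rey(pq)$ with $\deg q\le CT\le TE$ and $\deg p\le d$.
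\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Number of generators and polarization}

\begin{prop}\label{prop:count}
In the setting of Theorem~\ref{thm:sparse}, put
\[
t_0:=T\ell^\varepsilon,\qquad w_\lambda:=\min\left(N_\lambda,\frac{N_\lambda}{|\lambda|}\cdot\frac{\ell^{1+\varepsilon}}Q\right).
\]
\begin{enumerate}
\item We have
\[
\mu(V)\le e^{t_0}\,(1+\dim V)^{t_0}\,(1+\ell^B)^{\sum_\lambda w_\lambda\dim M_\lambda}.
\]
\item The algebra $\inv{V}$ is generated by polarizations of invariants which involve at most $w_\lambda+t_0$ copies of each $V_\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), it is enough to take monomials for $p$ and $q$. The three factors bound the numbers of choices for $W$, $q$ and $p$.

For (2), fix $W\in\mathcal W$. Both $W$ and $W^\perp$ are stable under $H=\prod_\lambda\mathrm{GL}(M_\lambda)$, so the products $pq$ span an $H$--module. By Cauchy's formula, the Young diagrams for $\mathrm{GL}(M_\lambda)$ which occur in $\GC[W]$ have at most $\dim W_\lambda\le w_\lambda$ rows. By Pieri's rule, multiplication by polynomials of degree $\le t_0$ adds at most $t_0$ rows. As $\Rey$ commutes with $H$, the algebra $\inv{V}$ is generated by irreducible $H$--submodules whose diagrams have at most $w_\lambda+t_0$ rows. Each of them is generated by a weight vector whose degrees in the successive copies of $V_\lambda$ are the lengths of the rows. Such a vector involves at most $w_\lambda+t_0$ copies.
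\end{proof}

\begin{rem}\label{rem:extra}
The proof of (2) is unchanged if we add to $V$ a further summand, with weights of norm $\le\ell$, on which $H$ acts trivially.
\end{rem}

\subsection{Irreducible representations}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $\ell:=|\lambda|$. By Weyl's dimension formula, $c\ell\le N\le\ell^C$. Choose $Q:=\lfloor\min(\ell,N^{1/4})\rfloor$ and $T:=Q^3$. Then
\[
w_\lambda+t_0\le\ell^\varepsilon(N/Q+Q^3)\le3\ell^\varepsilon\left(N^{3/4}+N/|\lambda|\right).
\]
We apply Proposition~\ref{prop:count}(2) to $V_\lambda^{\oplus s}$. We apply Proposition~\ref{prop:count}(1) to $V_\lambda$, and also to $V_\lambda\oplus V'$ in view of \eqref{eq:covinv}. The summand $V'$ has bounded dimension. The remaining factors $O(\log N)$ are absorbed by starting from a smaller $\varepsilon$.
\end{proof}

\subsection{Binary forms}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
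Let $\ell$ be the norm of the highest weight of $\Sn{n}$, which is a constant multiple of $n$. Here $N_\lambda/|\lambda|$ is bounded. Choose $Q:=\lfloor c_0\ell^{1/3}\rfloor$ and $T:=Q^2$. Then $t_0$ and all the $w_\lambda$ are $O(n^{2/3+\varepsilon})$. We apply Proposition~\ref{prop:count} and Remark~\ref{rem:extra} to $V$ and to $V\oplus\GC^2$. These spaces have at most $s+1$ irreducible summands and dimension at most $(s+1)(n+1)$. Starting from a smaller $\varepsilon$ gives the statement.
\end{proof}

Table~\ref{tab} summarizes the results for forms of degree $n$ in a fixed number $m$ of variables, under $\mathrm{SL}_m(\GC)$.

\begin{table}[ht]
\begin{tabular}{|l|c|c|c|c|}
\hline
Number of variables & $2$ & $3$ & $4$ & $m\ge5$\\ \hline
Exponent of $n$ in $\dim V$ & $1$ & $2$ & $3$ & $m-1$\\ \hline
Exponent $\sigma$ & $2/3$ & $3/2$ & $9/4$ & $m-2$\\ \hline
\end{tabular}
\medskip
\caption{A minimal basis has at most $\exp(n^{\sigma+o(1)})$ elements, and $n^{\sigma+o(1)}$ forms suffice for polarization.}\label{tab}
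\end{table}

\subsection{Lower bounds}\label{subsec:lower}

Let $n\ge5$ be odd. Kac \cite{Kac} observed that the form $f=x^{n-1}y+xy^{n-1}$ has a closed orbit, and that its stabilizer $\Gamma$ is the diagonal cyclic group of order $n-2$. He deduced that $\mu(\Sn{n})\ge\exp(c\sqrt n)$. The same form limits the gain in polarization.

\begin{prop}
Let $n\ge5$ be odd and $t(t+1)/2\le n-2$. Then $\inv{\Sn{n}^{\oplus(t+1)}}$ is not generated by polarizations of invariants of fewer than $t$ forms.
\end{prop}

\begin{proof}
Consider the point $(f,0,\dotsc,0)$. It is fixed by the group $\mathrm{GL}_t$ which acts on the last $t$ forms, and its slice is $\mathcal S=\mathcal S_0\oplus\Sn{n}^{\oplus t}$, where $\mathcal S_0$ is the slice of $f$ in $\Sn{n}$. By Luna's slice theorem \cite{Lun}, the cotangent space of the quotient at the image of this point is the space of indecomposable elements of $\GC[\mathcal S]^\Gamma$. This identification is $\mathrm{GL}_t$--equivariant.

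Every character $j\in\mathbb Z/(n-2)$ of $\Gamma$ is carried by some coordinate $\xi_j$ of $\Sn{n}$. Choose distinct positive integers $j_1,\dotsc,j_t$ with sum $n-2$. Form the determinant $\det\big(\xi^{(i)}_{j_k}\big)$, where $i$ numbers the last $t$ forms. Its monomials are distinct indecomposable $\Gamma$--invariants. The cotangent space therefore contains a $\mathrm{GL}_t$--module whose diagram has $t$ rows.

Any $\mathrm{GL}_{t+1}$--stable space of generators maps onto this cotangent space. By the branching rule, it has a constituent with at least $t$ rows. Polarizations of invariants of fewer than $t$ forms have no such constituent.
\end{proof}

The optimal exponent in each part of Theorem~\ref{thm:binary} therefore lies between $1/2$ and $2/3$.

\appendix

\section{A character estimate}

Bounds for character ratios of compact groups are classical. We need one which is uniform near the centre, so we include a proof.

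\begin{lem}\label{lem:char}
There is $C=C(G)$ such that, for every $\lambda\ne0$ and every $g\in K\setminus Z$,
\[
|\chi_\lambda(g)|\le\frac{C\,N_\lambda}{|\lambda|\,\dist(g,Z)} .
\]
\end{lem}

\begin{proof}
We may assume that $g$ lies in a fixed maximal torus. The centre is the common kernel of the roots, so some root $\alpha$ satisfies $|\alpha(g)-1|\ge c\dist(g,Z)$. Let $e_\alpha$ be a root vector, and let $\mathcal K$ be its kernel in $V_\lambda$. The space $V_\lambda$ is a direct sum of $\dim\mathcal K$ strings for $\alpha$. On each string, the trace of $g$ is a geometric sum of ratio $\alpha(g)$. Hence
\[
|\chi_\lambda(g)|\le\frac{2\dim\mathcal K}{|\alpha(g)-1|}.
\]
It remains to prove that $\dim\mathcal K\le CN_\lambda/|\lambda|$.

Let $j$ be the largest integer such that $e_\alpha^j\ne0$ on $V_\lambda$. It is at least $|\ps{w\lambda}{\alpha^\vee}|$ for every element $w$ of the Weyl group. As $G$ is simple, the Weyl orbit of $\alpha^\vee$ spans the Cartan subalgebra, so $j\ge c|\lambda|$. Choose $\xi\in V_\lambda$ with $e_\alpha^j\xi\ne0$.

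By the Borel--Weil theorem, $\bigoplus_{k\ge0}V_{k\lambda}$ is an integral domain for the Cartan product, and $e_\alpha$ acts on it as a derivation. We claim that the map
\[
\mathcal K^{j+1}\longrightarrow V_{2\lambda},\qquad(y_0,\dotsc,y_j)\longmapsto\sum_{i=0}^jy_i\cdot e_\alpha^i\xi,
\]
is injective. Indeed, if $i$ is the least index with $y_i\ne0$, then $e_\alpha^{j-i}$ sends the sum to $y_i\cdot e_\alpha^j\xi\ne0$. By Weyl's dimension formula we conclude that $(j+1)\dim\mathcal K\le N_{2\lambda}\le2^DN_\lambda$.
\end{proof}

\end{document}
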